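# Efficiently computable measures of coherent delocalization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a hierarchy of measures for coherent delocalization over $k$ out of $n$ states. Each level is a semidefinite program whose size is polynomial in $n$, with a degree that does not depend on $k$. The measures never grow under strictly incoherent channels, and they detect every state that the functions of Levi and Mintert detect. They equal the robustness of multilevel coherence on pure states and approximate it arbitrarily well on states of bounded rank. On arbitrary mixed states they approach faithfulness at a rate that is independent of $n$ and $k$. We also prove that a semidefinite measure which does not grow on average under all incoherent channels requires size $n^{\Omega(k)}$.

## 1. Introduction

An interference pattern depends on how many alternatives contribute to it coherently. For an exciton in a molecular aggregate or a photon in an optical network, this number can be much smaller than the number of populated states, because noise also spreads the population. Separating the two effects is a recurring problem in the study of quantum transport [1].

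Levi and Mintert [2] made this distinction quantitative. They proved that a family of functions $\mathcal T_{kn}$, which detect coherent delocalization over $k$ out of $n$ states, cannot grow under dephasing and incoherent hopping. These functions are positive on all $k$-coherent pure states. They come with no guarantee for mixed states, and their evaluation is a non-convex optimization.

Further quantifiers [3, 4] and certification criteria [5, 6] have been found since. The benchmark is the robustness of multilevel coherence of Ringbauer *et al.* [7]. It is faithful, *i.e.* positive on every $k$-coherent state, and it is monotonic under all incoherent channels in the sense of [8]. Its semidefinite program, however, has $\binom n{k-1}$ blocks. For pure states the robustness is known in closed form [9, 10], and optimal approximating ensembles can be found efficiently [11]. For states of fixed rank, the presence of $k$-coherence can be decided in polynomial time [12]. In general this decision is NP-hard, even to inverse-polynomial accuracy [11, 12]. To our knowledge, no measure has so far combined polynomial cost for all $k$ with an accuracy guarantee for all mixed states.

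Here, we construct such measures. Faithfulness holds up to any fixed resolution, and monotonicity holds under strictly incoherent channels [13, 14], which include all channels of [2]. The hardness just mentioned explains the first restriction. We prove that the second cannot simply be dropped either: no semidefinite measure of comparable size is monotonic on average under general incoherent channels.

The construction uses the sum-of-squares method [15], which is an established tool for sparsity constraints [16, 17]. The proofs adapt the estimation of maxima by high moments [18], rounding by conditioning [19], and the sampling of sets with given marginals [20], which was applied to pure states in [11]. The lower bound rests on a theorem of Lee, Raghavendra and Steurer [21]. Our contributions are the resulting measures, their two convergence bounds, and the obstruction for general incoherent channels.

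## 2. Coherent delocalization

We fix orthonormal states $|\Psi_1\rangle,\dots,|\Psi_n\rangle$ and a range $2\le k\le n$, and we abbreviate $s=k-1$. A vector $|\chi\rangle=\sum_i\xi_i|\Psi_i\rangle$ is called $s$-sparse if at most $s$ of its amplitudes are non-zero. Let $\mathcal I$ be the cone of all sums of operators $|\chi\rangle\langle\chi|$ with $s$-sparse $|\chi\rangle$. A state $\varrho$ is $k$-coherent if $\varrho\notin\mathcal I$.

The robustness $\mathcal R_{kn}$ is given by the pair of dual programs [7]

$$
1+\mathcal R_{kn}(\varrho)=\min\{\operatorname{Tr}\sigma:\ \sigma\ge\varrho,\ \sigma\in\mathcal I\}=\max_A\operatorname{Tr}A\varrho. \tag{1}
$$

The maximum runs over all *admissible* operators, by which we mean $A\ge0$ with $\langle\chi|A|\chi\rangle\le\langle\chi|\chi\rangle$ for all $s$-sparse $|\chi\rangle$.

Of the functions $\mathcal T_{kn}\ge 0$ we only need to know when they are positive. After removal of a positive prefactor, the definition in [2] states that $\mathcal T_{kn}(\varrho)>0$ exactly if

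$$
|\langle x|\varrho|y\rangle|>a_{kn}\sum_{j=1}^n\sqrt{\langle x^{(j)}|\varrho|x^{(j)}\rangle\langle y^{(j)}|\varrho|y^{(j)}\rangle} \tag{2}
$$

for some vectors $x,y$. Here $x^{(j)},y^{(j)}$ arise from $x,y$ by exchange of their $j$-th components. The constant is $a_{kn}=1/(n-s)$ for $k\geq3$, and $a_{2n}=1/n$.

A channel $\varrho\mapsto\sum_jF_j\varrho F_j^\dagger$ is *incoherent* if each Kraus operator $F_j$ has at most one non-zero entry in every column [8]. It is *strictly incoherent* if the same holds for every row as well [13, 14]. The Kraus operators of [2] are diagonal or have a single non-zero entry, so they are strictly incoherent. The strictly incoherent class contains in addition, for example, the rigid displacement of a wave packet along a ring.

## 3. Measures for coherent delocalization

The cost of (1) comes from treating each of the $\binom ns$ possible supports separately. We will keep track of only a few positions of the support at a time. To this end, we label an $s$-sparse vector with binary variables that satisfy

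$$
z_i\in\{0,1\},\qquad \sum_{i=1}^nz_i=s,\qquad z_i\xi_i=\xi_i. \tag{3}
$$

All functions of $(\xi,z)$ are understood as functions on the set (3). For $r\ge1$, let $\mathcal U_r$ be the complex span of the functions $\xi_iz_I$, where $z_I=\prod_{j\in I}z_j$ and $|I|\le r$.

A *pseudo-average* of level $r$ is a linear functional $\mathbb E$ on the span of the products $f\bar g$, with $f,g\in\mathcal U_r$, such that

$$
\mathbb E|f|^2\ge0\qquad\text{for all }f\in\mathcal U_r. \tag{4}
$$

Let $\mathcal C_r$ be the convex cone of all operators $\sigma=\mathbb E\big[|\chi\rangle\langle\chi|\big]$ obtained in this way. Our measures are defined by

$$
1+\mathcal R^{(r)}_{kn}(\varrho)=\min\{\operatorname{Tr}\sigma:\ \sigma\ge\varrho,\ \sigma\in\mathcal C_r\}. \tag{5}
$$

We state their properties here and prove them in section 4.

**(i) Efficiency.** For fixed $r$, (5) is a semidefinite program of size $O(n^{r+1})$, and it can be solved to any given accuracy in polynomial time, whatever the value of $k$. One has $0\le\mathcal R^{(1)}_{kn}\le\mathcal R^{(2)}_{kn}\le\dots\le\mathcal R_{kn}$, and $\mathcal R^{(r)}_{kn}=\mathcal R_{kn}$ for $r\ge\min(k-2,\,n-k+1)$.

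**(ii) Monotonicity.** Each $\mathcal R^{(r)}_{kn}$ is convex and vanishes on all states that are not $k$-coherent. For a strictly incoherent channel with outcome probabilities $P_j=\operatorname{Tr}F_j\varrho F_j^\dagger$ and outcomes $\varrho_j=F_j\varrho F_j^\dagger/P_j$,

$$
\mathcal R^{(r)}_{kn}\Big(\sum_jP_j\varrho_j\Big)\le\sum_jP_j\,\mathcal R^{(r)}_{kn}(\varrho_j)\le\mathcal R^{(r)}_{kn}(\varrho). \tag{6}
$$

**(iii) Detection.** If $\mathcal T_{kn}(\varrho)>0$, then $\mathcal R^{(1)}_{kn}(\varrho)>0$.

**(iv) Accuracy.** Let $d\geq1$, and let $t_d$ be the sum of all but the $d$ largest eigenvalues of $\varrho$. Then

$$
1+\mathcal R_{kn}(\varrho)\le\binom{d+r-1}{r}^{1/r}\Big(1+\mathcal R^{(r)}_{kn}(\varrho)\Big)+\frac{n}{k-1}\,t_d. \tag{7}
$$

The prefactor is at most $(r+1)^{(d-1)/r}$. Already the first level is therefore exact on pure states. For states of rank $d$, a level that depends only on $d$ and $\varepsilon$ gives $1+\mathcal R_{kn}$ within a factor $1+\varepsilon$. Moreover, $t_d\le S(\varrho)/\ln(d+1)$ in terms of the von Neumann entropy. When $k$ is proportional to $n$, the robustness of states of bounded entropy is thus also obtained to any fixed accuracy in polynomial time.

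**(v) Faithfulness up to a fixed resolution.** For every state $\varrho$ there is a state $\omega$ that is not $k$-coherent and satisfies

$$
\|\varrho-\omega\|_2\le\sqrt2\,\mathcal R^{(r)}_{kn}(\varrho)+4r^{-1/4}, \tag{8}
$$

where $\|\cdot\|_2$ is the Hilbert–Schmidt norm. Every state at a distance larger than $\varepsilon$ from the states in $\mathcal I$ is thus detected at level $\lceil(4/\varepsilon)^4\rceil$, irrespective of $n$, $k$ and its rank.

The last property concerns all conceivable measures. Let $\Pi$ be the projector on the first $k$ basis states, let $|W\rangle=k^{-1/2}\sum_{i\le k}|\Psi_i\rangle$, and set

$$
\varrho_\gamma=(1-\gamma)|W\rangle\langle W|+\gamma\,\Pi/k. \tag{9}
$$

**(vi) Obstruction for general incoherent channels.** Fix $k\ge5$ and $0<\gamma<1$. Let $\mathcal M$ be a non-negative function on $n$-dimensional states that vanishes on $\mathcal I$, is positive on $\varrho_\gamma$, and does not grow on average under any incoherent channel. Suppose that the states with $\mathcal M=0$ form a linear image of an affine slice of the cone of positive semidefinite $L\times L$ matrices. Then, for all sufficiently large $n$,

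$$
L\ge c\,(n/\log n)^{\lfloor(k-1)/4\rfloor/2}, \tag{10}
$$

where $c>0$ depends only on $k$ and $\gamma$.

The assumption on $\varrho_\gamma$ is mild. It holds, with $\gamma$ independent of $n$, for any continuous measure that is positive on $|W\rangle$ and unaffected by additional empty basis states. The assumption on the zero set expresses that $\mathcal M$ is computed by a semidefinite program of size $L$. The robustness satisfies all assumptions for small $\gamma$, with $L=s\binom ns$. The optimal size is therefore $n^{\Theta(k)}$ for incoherent channels, whereas $O(n^2)$ suffices for strictly incoherent ones.

## 4. The formal framework

### 4.1. Pseudo-averages

Let $P$ be a product of at most $r$ factors of the form $z_i$ or $1-z_i$. Since $P^2=P$, condition (4) applied to $P\langle u|\chi\rangle$ for arbitrary vectors $u$ gives

$$
\mathbb E\big[P\,|\chi\rangle\langle\chi|\big]\ge0. \tag{11}
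$$

Together with (3), this shows that the operators $Y_i=\mathbb E[z_i|\chi\rangle\langle\chi|]$ obey

$$
0\le Y_i\le\sigma,\qquad Y_i|\Psi_i\rangle=\sigma|\Psi_i\rangle,\qquad\sum_iY_i=s\,\sigma. \tag{12}
$$

A pseudo-average is determined by the matrix $\Gamma$ with entries $\mathbb E[\xi_iz_I\,\bar\xi_jz_J]$. This matrix has dimension $O(n^{r+1})$, and (4) reads $\Gamma\ge0$. By (11), its diagonal entries are bounded by $\operatorname{Tr}\sigma$, so the minimum in (5) is attained. In particular, $\mathcal R^{(r)}_{kn}(\varrho)=0$ holds exactly if $\varrho\in\mathcal C_r$.

The only other constraints on $\Gamma$ are the linear relations among the functions $\xi_i\bar\xi_jz_I$ with $|I|\le2r$. These relations do not mix different pairs $(i,j)$. For a given pair, they form the kernel of the Gram matrix of the functions $z_iz_jz_I$. Its entries are the integers $\binom{n-u}{s-u}$ with $u=|I\cup J\cup\{i,j\}|$, read as zero for $u>s$. The program can therefore be set up in polynomial time.

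The additional constraint $\operatorname{Tr}\sigma\le3n$ makes the feasible set bounded without changing the minimum. The genuine average over uniform $z$ and Gaussian amplitudes, scaled to $\sigma=2\cdot\mathbb 1$, is an explicit point in its relative interior. Standard algorithms for semidefinite programs thus run in polynomial time.

Genuine averages are pseudo-averages, and a pseudo-average restricts to every lower level. Hence $\mathcal I\subseteq\mathcal C_{r+1}\subseteq\mathcal C_r$, which gives the chain of inequalities in (i).

Finally, let $1_S$ indicate that $z$ has support $S$. We have $1_S=\prod_{j\notin S}(1-z_j)$. Furthermore, $\xi_i1_S$ equals $\xi_iz_{S\setminus\{i\}}$ for $i\in S$ and vanishes otherwise. For $r\ge\min(s-1,n-s)$, all functions $\xi_i1_S$ therefore lie in $\mathcal U_r$. Then $\sigma=\sum_S\mathbb E[1_S|\chi\rangle\langle\chi|]$ is a sum of positive operators, each supported on $s$ basis states, so that $\mathcal C_r=\mathcal I$. This completes the proof of (i).

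### 4.2. The measures do not grow under strictly incoherent channels

A strictly incoherent Kraus operator $F$ is the product of a permutation matrix $\pi$ and a diagonal matrix. The substitution $(\chi,z)\mapsto(F\chi,\pi z)$ preserves both the set (3) and the space $\mathcal U_r$. Composing a pseudo-average with it yields another pseudo-average, so that $F\mathcal C_rF^\dagger\subseteq\mathcal C_r$.

If $\sigma$ is optimal for $\varrho$ in (5), then $F_j\sigma F_j^\dagger/P_j$ is feasible for $\varrho_j$. Consequently,

$$
\sum_jP_j\big(1+\mathcal R^{(r)}_{kn}(\varrho_j)\big)\le\sum_j\operatorname{Tr}F_j\sigma F_j^\dagger=1+\mathcal R^{(r)}_{kn}(\varrho).
$$

Convexity follows by mixing optimal operators, and it gives the first inequality in (6). Since $\mathcal I\subseteq\mathcal C_r$, this proves (ii).

### 4.3. The first level detects every state that $\mathcal T_{kn}$ detects

For $k=2$ the first level is faithful by (i), and $\mathcal T_{2n}$ vanishes on $\mathcal I$ [2]. For $k\ge3$, assume $\mathcal R^{(1)}_{kn}(\varrho)=0$. Then (12) holds with $\sigma=\varrho$.

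The operators $N_j=\varrho-Y_j$ satisfy $0\le N_j\le\varrho$ and $\sum_jN_j=(n-s)\varrho$. They also annihilate $|\Psi_j\rangle$, so their matrix elements do not depend on the $j$-th components of $x$ and $y$. The Cauchy–Schwarz inequality now gives

$$
(n-s)|\langle x|\varrho|y\rangle|\le\sum_j|\langle x^{(j)}|N_j|y^{(j)}\rangle|\le\sum_j\sqrt{\langle x^{(j)}|\varrho|x^{(j)}\rangle\langle y^{(j)}|\varrho|y^{(j)}\rangle}.
$$

This excludes (2) and proves (iii).

### 4.4. The measures approximate the robustness

Let $A=a^\dagger a$ be admissible, where $a$ is a $d\times n$ matrix. The main step is to show that

$$
\operatorname{Tr}A\sigma\le\binom{d+r-1}{r}^{1/r}\operatorname{Tr}\sigma\qquad\text{for all }\sigma\in\mathcal C_r. \tag{13}
$$

We may assume $\operatorname{Tr}\sigma=1$. Set $Z=\operatorname{diag}(z)$, $b=aZ$ and $M=bb^\dagger=aZa^\dagger$. Admissibility means $b^\dagger b\le\mathbb 1$, and hence $M\le\mathbb 1$, for every $z$.

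Consider the vectors $f_0=\chi$, $f_1=bf_0$, $f_2=b^\dagger f_1,\dots,f_r$, in which $b$ and $b^\dagger$ alternate. Their components lie in $\mathcal U_r$. The numbers $\mu_j=\mathbb E\|f_j\|^2$ start with $\mu_0=1$ and $\mu_1=\operatorname{Tr}A\sigma$. Since $\|f_j\|^2=\langle f_{j-1}|f_{j+1}\rangle$, the Cauchy–Schwarz inequality for $\mathbb E$ yields $\mu_j^2\le\mu_{j-1}\mu_{j+1}$. It follows that $\mu_1^r\le\mu_r$.

To bound $\mu_r$, take any partition $r=\ell_1+\dots+\ell_c$. Group the factors of $f_r$ as $f_r=C_c\cdots C_1\chi$, where $C_j$ contains $\ell_j$ of them. Then $\|C_j\|_2^2=\operatorname{Tr}M^{\ell_j}$. We use Lagrange's identity

$$
\|C\|_2^2\|f\|^2-\|Cf\|^2=\sum_{\alpha}\sum_{i<j}\big|\bar C_{\alpha i}f_j-\bar C_{\alpha j}f_i\big|^2
$$

once for each $C_j$, and multiply it by the factors $\|C_{j'}\|_2^2$ with $j'>j$. Summing the results expresses $\|\chi\|^2\prod_j\operatorname{Tr}M^{\ell_j}-\|f_r\|^2$ as a sum of squared moduli. Each of the squared functions is linear in $\chi$ and of degree at most $r$ in the real variables $z$. Therefore,

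$$
\mu_r\le\mathbb E\Big[\|\chi\|^2\prod_j\operatorname{Tr}M^{\ell_j}\Big]. \tag{14}
$$

We average (14) over the cycle types of all permutations of $r$ objects. The average of $\prod_j\operatorname{Tr}M^{\ell_j}$ is the trace of $M^{\otimes r}$ over the symmetric subspace. The projector on this subspace is $\binom{d+r-1}r\int(|u\rangle\langle u|)^{\otimes r}\,du$, with the uniform probability measure on unit vectors in $\mathbb C^d$. This gives

$$
\mu_r\le\binom{d+r-1}{r}\int\mathbb E\big[\|\chi\|^2\langle u|M|u\rangle^r\big]\,du. \tag{15}
$$

For fixed $u$, the function $\lambda=\langle u|M|u\rangle=\sum_iw_iz_i$ has coefficients $w_i\ge0$ and never exceeds one. If we order the coefficients decreasingly, (3) implies

$$
1-\lambda=\Big(1-\sum_{i\le s}w_i\Big)+\sum_{i\le s}(w_i-w_s)(1-z_i)+\sum_{i>s}(w_s-w_i)z_i,
$$

in which all coefficients are non-negative. Hence $1-\lambda^r=(1-\lambda)\sum_{j<r}\lambda^j$ is a non-negative combination of the products that appear in (11). The integrand in (15) is thus at most one, and (13) follows.

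Now let $A=B^\dagger B$ be optimal in (1). Split $\varrho=\varrho'+\varrho''$, where $\varrho'$ contains the $d$ largest eigenvalues, and let $Q$ project on the range of $B\varrho'$. The operator $A'=B^\dagger QB\le A$ is admissible, has rank at most $d$, and satisfies $\operatorname{Tr}A'\varrho'=\operatorname{Tr}A\varrho'$. With the optimal $\sigma\ge\varrho\ge\varrho'$ of (5), we obtain $\operatorname{Tr}A\varrho'\le\operatorname{Tr}A'\sigma$, and (13) bounds this by the first term of (7).

Averaging $BZB^\dagger\le\mathbb 1$ over all $z$ gives $\|A\|\le n/s$. Hence $\operatorname{Tr}A\varrho''\le nt_d/s$, which completes the proof of (iv).

### 4.5. Undetected states are close to states without $k$-coherence

The normalized optimizer of (5) lies within distance $\sqrt2\,\mathcal R^{(r)}_{kn}(\varrho)$ of $\varrho$. For (v) it is therefore enough to show that every state $\sigma\in\mathcal C_r$ lies within distance $4r^{-1/4}$ of a state in $\mathcal I$. We first decompose $\sigma$ into states that depend only weakly on any single variable $z_i$, and then approximate each of them.

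We build a binary tree of depth $r$. Each node carries a product $P$ as in (11), a weight $w=\mathbb E[P\|\chi\|^2]$ and a state $X=\mathbb E[P|\chi\rangle\langle\chi|]/w$. The root has $P=1$. The children of a node have the products $Pz_i$ and $P(1-z_i)$, for an index $i$ to be chosen. Nodes of zero weight are discarded. At every depth, $\sigma$ is the weighted average of the states $X$.

At a node of depth less than $r$, set $Y_i=\mathbb E[Pz_i|\chi\rangle\langle\chi|]/w$ and $p_i=\operatorname{Tr}Y_i$. The relations (12) hold with $X$ in place of $\sigma$, so that $\sum_ip_i=s$. Branching on $i$ produces the states $Y_i/p_i$ and $(X-Y_i)/(1-p_i)$ with probabilities $p_i$ and $1-p_i$.

We monitor the branching with the function

$$
\Phi(X)=\ln\det(\mathbb 1+X/\eta),\qquad\eta=2/\sqrt r,
$$

which lies between $0$ and $1/\eta$. Let $\kappa_i$ be its mean decrease upon branching on $i$. For $0<p_i<1$, the operator

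$$
G_i=(X+\eta)^{-1/2}(Y_i+p_i\eta)(X+\eta)^{-1/2}
$$

has its eigenvalues in $(0,1)$, and

$$
\kappa_i=-p_i\ln\det\frac{G_i}{p_i}-(1-p_i)\ln\det\frac{\mathbb 1-G_i}{1-p_i}.
$$

This is a sum of binary relative entropies, one for each eigenvalue of $G_i$. We keep only the term of the largest eigenvalue $g_i$ and bound it by the squared Hellinger distance:

$$
\kappa_i\ge\big(\sqrt{g_i}-\sqrt{p_i}\big)^2+\big(\sqrt{1-p_i}-\sqrt{1-g_i}\big)^2. \tag{16}
$$

For $p_i\in\{0,1\}$, the same holds with $g_i=p_i$ and $\kappa_i=0$. At each node we branch on the index with the largest $\kappa_i$, and we call this value $\kappa$. The total mean decrease of $\Phi$ is at most $1/\eta$. There is consequently a depth below $r$ at which the weighted average of $\kappa$ is at most $1/(\eta r)=1/(2\sqrt r)$.

Consider a node at this depth, with populations $q_i=X_{ii}$. If $p_i=0$, the $i$-th row and column of $X$ vanish by (12), and we omit this index. The definition of $g_i$ gives $Y_i+p_i\eta\le g_i(X+\eta)$. With $X'=X(X+\eta)^{-1}X$, this has the two consequences

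$$
1-g_i\le(1-p_i)\frac{\eta}{q_i+\eta},\qquad X'_{ii}\le g_iq_i. \tag{17}
$$

The first is the expectation value in $|\Psi_i\rangle$, and it implies $g_i\ge p_i$. The second is trivial for $q_i=0$. Otherwise, the vector $|v\rangle=X|\Psi_i\rangle/\sqrt{q_i}=Y_i|\Psi_i\rangle/\sqrt{q_i}$ satisfies $|v\rangle\langle v|\le Y_i\le g_i(X+\eta)$. This means $\langle v|(X+\eta)^{-1}|v\rangle\le g_i$, as claimed.

We pass from $X$ to a state in $\mathcal I$ in three steps. The first replaces $X$ by $X'$. In terms of the eigenvalues $x_j$ of $X$, the error is

$$
\|X-X'\|_2^2=\sum_j\Big(\frac{x_j\eta}{x_j+\eta}\Big)^2\le\frac\eta4.
$$

The second step replaces $X'$ by $X''=CX'C$, with $C=\operatorname{diag}(\sqrt{p_i/g_i})\le\mathbb 1$. By (17), we have $X''_{ii}\le p_iq_i$. Since $X'^2\le X'$, (16) and (17) yield

$$
\|X'-X''\|_2\le2\|(\mathbb 1-C)X'\|_2\le2\Big(\sum_iq_i\big(\sqrt{g_i}-\sqrt{p_i}\big)^2\Big)^{1/2}\le2\sqrt\kappa.
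$$

For the third step, we draw a random set $S$ of exactly $s$ indices. It shall contain $i$ with probability $p_i$, and a pair $i\ne j$ with probability $\pi_{ij}\le p_ip_j$. Such a set is obtained as follows [20]. As long as two entries of $(p_1,\dots,p_n)$ are fractional, shift a random amount of zero mean from one to the other, such that at least one of them becomes $0$ or $1$. This preserves the sum and the mean of each entry, and it never increases the mean of a product of two distinct entries.

Let $D_S=\sum_{i\in S}p_i^{-1}|\Psi_i\rangle\langle\Psi_i|$. The average of $D_SX''D_S$ lies in $\mathcal I$, and its diagonal entries are $X''_{ii}/p_i\le q_i$. We fill them up to $q_i$ and obtain a state $\omega_X\in\mathcal I$ with the same diagonal as $X$. Its off-diagonal entries are $X''_{ij}\pi_{ij}/(p_ip_j)$.

Now $|X''_{ij}|^2\le p_ip_jq_iq_j$ and $\sum_{j\ne i}(p_ip_j-\pi_{ij})=p_i(1-p_i)$. With $2q_iq_j\le q_i^2+q_j^2$, we find

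$$
\sum_{i\ne j}|X''_{ij}-(\omega_X)_{ij}|^2\le\sum_{i\ne j}q_iq_j(p_ip_j-\pi_{ij})\le\sum_iq_i^2p_i(1-p_i).
$$

If $q_i\le3\eta$, then $q_ip_i(1-p_i)\le3\eta/4$. If $q_i>3\eta$, then (17) gives $1-g_i\le(1-p_i)/4$, and (16) gives $1-p_i\le4\kappa$. The sum is therefore at most $3\eta/4+4\kappa$.

The difference $X-\omega_X$ has no diagonal part, so the three steps add up to

$$
\|X-\omega_X\|_2\le\tfrac12\sqrt\eta+2\sqrt\kappa+\sqrt{3\eta/4+4\kappa}.
$$

The right-hand side is increasing and concave in $\kappa$. The weighted average of the states $\omega_X$ thus lies within distance

$$
\big(\sqrt{1/2}+\sqrt2+\sqrt{7/2}\big)\,r^{-1/4}<4r^{-1/4}
$$

of $\sigma$. This proves (v).

### 4.6. General incoherent channels require large programs

A general incoherent Kraus operator can merge many basis states into one. We show that this freedom encodes a problem that is hard for all small semidefinite programs.

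The required result is Theorem 1.8 of [21] (see [22] for a recent sharpening of the method). Suppose that $f:\{0,1\}^s\to[0,\infty)$ is not a sum of squares of real polynomials of degree at most $D$. For $N\geq2s$, consider a representation

$$
f(x_S)=\operatorname{Tr}A_SB_x \tag{18}
$$

by real positive semidefinite matrices. Here $x$ runs over $\{0,1\}^N$, $S$ runs over the $s$-element subsets of $\{1,\dots,N\}$, and $x_S$ lists the entries of $x$ in $S$ in order. The theorem states that the dimension of these matrices is at least $C(N/\log N)^{D/2}$, where $C>0$ depends only on $f$.

Let $\mathcal Z$ be the set of states with $\mathcal M=0$, which is convex by assumption. Let $F$ have at most one non-zero entry per column. After rescaling we have $\mathbb 1-F^\dagger F=\sum_j|\phi_j\rangle\langle\phi_j|$, and the operators $|\Psi_1\rangle\langle\phi_j|$ complete $F$ to an incoherent channel. Monotonicity on average then implies that, for $\varrho\in\mathcal Z$, the operator $F\varrho F^\dagger$ is a non-negative multiple of a state in $\mathcal Z$.

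Set $\epsilon=\gamma(1-1/k)$. A state $\omega\in\mathcal Z$ that is supported on the first $k$ basis states must satisfy $\langle W|\omega|W\rangle<1-\epsilon$. Otherwise, its average over the permutations of these states would be a state $\varrho_{\gamma'}\in\mathcal Z$ with $\gamma'\le\gamma$. Mixing with $\Pi/k$ would then give $\varrho_\gamma\in\mathcal Z$, contrary to our assumption. For every $F$ as above with $\Pi F=F$, we conclude that

$$
\operatorname{Tr}\big(F^\dagger HF\varrho\big)\ge0\quad\text{on }\mathcal Z,\qquad H=(1-\epsilon)\Pi-|W\rangle\langle W|. \tag{19}
$$

Let $N=\lfloor n/s\rfloor$, and label $sN$ of the basis states by pairs $(j,i)$ with $j\le s$ and $i\le N$. To each set $S=\{i_1<\dots<i_s\}$ we assign the state

$$
|\chi_S\rangle=s^{-1/2}\sum_j|\Psi_{(j,i_j)}\rangle,
$$

which is $s$-sparse and hence lies in $\mathcal Z$. To each $x\in\{0,1\}^N$ we assign the operator

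$$
F_x|\Psi_{(j,i)}\rangle=(1-x_i)|\Psi_j\rangle+x_i\,\frac{e_j}{\delta}\,|\Psi_k\rangle,
$$

which annihilates all unlabelled states. Here $e_j=1$ for $j\le h=\lfloor s/2\rfloor$, $e_j=-1$ for $j>h$, and $\delta>0$ is a parameter. Since $x_i$ is binary, each column of $F_x$ has at most one non-zero entry.

Direct evaluation gives $s\langle\chi_S|F_x^\dagger HF_x|\chi_S\rangle=f(x_S)$, where, for $y\in\{0,1\}^s$,

$$
f(y)=(1-\epsilon)\Big(\sum_j(1-y_j)+V^2\Big)-\frac1k\Big(\sum_j(1-y_j)+V\Big)^2,\qquad V=\frac1\delta\sum_je_jy_j. \tag{20}
$$

This function is non-negative by (19). We show in the appendix that, for a suitable $\delta$ depending only on $k$ and $\gamma$, it is not a sum of squares of polynomials of degree at most $D=\lfloor s/4\rfloor$.

The remaining step is the standard passage from semidefinite representations to factorizations [23]. Restrict the representation of $\mathcal Z$ to the smallest face of the semidefinite cone that contains the slice. The slice then contains a positive definite point. By duality, every affine function that is non-negative on the slice has the form $\Gamma\mapsto\operatorname{Tr}B\Gamma+\beta$, with $B\ge0$ and $\beta\ge0$.

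We apply this to the functions in (19) with $F=F_x$, and we evaluate them at preimages of the states $|\chi_S\rangle$. This yields (18) with real matrices of dimension at most $2L+1$. Hence $2L+1\ge C(N/\log N)^{D/2}$, which proves (vi).

## 5. Illustration

We consider two families of states for which the first level can be analysed by hand.

The first is the noisy state $\varrho_\gamma$ of (9). The operator $A=(k/s)|W\rangle\langle W|$ is admissible and has rank one. Equation (13) therefore gives

$$
\mathcal R^{(1)}_{kn}(\varrho_\gamma)\ge\operatorname{Tr}A\varrho_\gamma-1=\frac1{k-1}-\gamma.
$$

For $\gamma\le1/(k-1)$, this equals the robustness found in [7]. The first level thus detects these states up to the exact noise threshold. In particular, it meets all assumptions of (vi) except for the class of channels.

The second family is strongly mixed and shows that the improvement in (iii) can be unbounded. Let $n=2\nu^2$ with $\nu\geq3$, let $U$ be the unitary Fourier matrix of dimension $\nu^2$, and take

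$$
\varrho=\frac1n\begin{pmatrix}\mathbb 1&U^\dagger\\U&\mathbb 1\end{pmatrix}.
$$

This state has rank $n/2$. It is the uniform mixture of the vectors $(v,Uv)/\sqrt2$, where $v$ runs over any orthonormal basis. The shifted and modulated combs of spacing $\nu$ form such a basis, and for these both $v$ and $Uv$ have $\nu$ non-zero entries. Thus $\varrho$ is not $(2\nu+1)$-coherent.

Suppose now that $\varrho\in\mathcal C_1$. Since $\xi_i\bar\xi_j=(\xi_iz_j)\overline{(\xi_jz_i)}$, condition (4) gives

$$
2|\varrho_{ij}|\le(Y_j)_{ii}+(Y_i)_{jj}.
$$

By (12), each $Y_j$ is supported on the range of $\varrho$, so it has half of its trace in each of the two blocks. We sum over $i$ in the first block and $j$ in the second. As $|\varrho_{ij}|=1/(n\nu)$, the result is $\nu\le\frac12\sum_j\operatorname{Tr}Y_j=s/2$.

Consequently, $\mathcal R^{(1)}_{kn}(\varrho)>0$ holds exactly for $k\le2\nu=\sqrt{2n}$. The first level identifies the full range of coherent delocalization, which is the one set by the uncertainty relation of Donoho and Stark [24].

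In contrast, $\mathcal T_{kn}(\varrho)=0$ for all $k\ge5$. To see this, put $|g_j\rangle=\sqrt\varrho\,|\Psi_j\rangle$. We may assume that $\sqrt\varrho\,x$ and $\sqrt\varrho\,y$ are non-zero, since otherwise the left-hand side of (2) vanishes. Let $\alpha_j$ and $\beta_j$ be the squared overlaps of $g_j$ with these two vectors, all taken normalized. Because $\|g_j\|^2=1/n$ and $\varrho\le2/n$, each of the sums $\sum_j\alpha_j$ and $\sum_j\beta_j$ is at most two.

The vector $\sqrt\varrho\,x^{(j)}$ differs from $\sqrt\varrho\,x$ by a multiple of $g_j$, and likewise for $y$. The sum in (2) is therefore at least

$$
\|\sqrt\varrho\,x\|\,\|\sqrt\varrho\,y\|\sum_j\sqrt{(1-\alpha_j)(1-\beta_j)}\ge(n-4)\,|\langle x|\varrho|y\rangle|,
$$

which excludes (2) for $s\geq4$. The functions $\mathcal T_{kn}$ thus certify at most four-fold coherence in a state that is coherently delocalized over $\sqrt{2n}$ basis states.

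## 6. Conclusions

Coherent delocalization of any range can be quantified at polynomial cost, with error bounds that cover all mixed states and do not deteriorate with the size of the system. The measures $\mathcal R^{(r)}_{kn}$ detect more states than the functions of [2] and are proven to be monotonic under more channels. They also give efficient access to the robustness of [7] beyond pure states.

The robustness retains two advantages: exact faithfulness, and monotonicity under all incoherent channels. Each has a price. The first entails an NP-hard decision problem [11, 12], and the second forces semidefinite programs of size $n^{\Omega(k)}$.

The bound (8) becomes informative only at high levels, so it should be read as a statement on scaling, and we do not claim that its exponent is optimal. The obstruction (10) concerns semidefinite programs and monotonicity on average. Whether it extends to other algorithms, or to measures that are monotonic only under non-selective incoherent channels, remains open.

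## Appendix

We show that, for small $\delta>0$, the function (20) is not a sum of squares of polynomials of degree at most $D=\lfloor s/4\rfloor\ge1$. It suffices to construct a linear functional that is non-negative on all such squares and negative on $f$.

Put $u_j=y_j$ for $j\le h$ and $u_j=1-y_j$ for $j>h$. With $m=s-h$, $|u|=\sum_ju_j$ and $t=m+\delta$, we have

$$
V-1=(|u|-t)/\delta.
$$

Write $(t)_a=t(t-1)\cdots(t-a+1)$. On the monomials $u_I$ with $|I|\le2D\le h$, define

$$
\mathcal L_\delta[u_I]=(1-\theta)\frac{(\delta)_{a}}{(h)_{a}}+\theta\,\frac{(t)_{|I|}}{(s)_{|I|}},\qquad a=|I\cap\{1,\dots,h\}|,
$$

where $0<\theta<1$. Both terms are of the type that Grigoriev introduced for the knapsack problem [25].

For $|I|<2D$, multiplication of $u_I$ by $|u|$ multiplies the first term by $(m+a)+(\delta-a)=t$. It multiplies the second term by $|I|+(t-|I|)=t$. Hence

$$
\mathcal L_\delta\big[(|u|-t)\,g\big]=0\qquad\text{for }\deg g<2D. \tag{21}
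$$

The functional $\mathcal L_0$ is a genuine average. It gives weight $1-\theta$ to the point $y=0$ and weight $\theta$ to the uniform distribution on the set $|u|=m$.

Let $f_0$ be obtained from (20) by replacing $V$ with $1$. The difference $f-f_0$ is $V-1$ times a polynomial of degree one, so that $\mathcal L_\delta[f]=\mathcal L_\delta[f_0]$ by (21). The function $f_0$ does not depend on $\delta$, and $f_0(0)=-\epsilon k<0$. We can therefore fix $\theta$ so small that $\mathcal L_0[f_0]<0$. By continuity, $\mathcal L_\delta[f]<0$ for all small $\delta>0$.

It remains to verify positivity on squares. For $|I|<D$, we have $t>|I|$ and

$$
(t-|I|)\,u_I=\sum_{j\notin I}u_{I\cup\{j\}}-(|u|-t)\,u_I.
$$

Any polynomial $g$ of degree at most $D$ can thus be written as $g=g'+(|u|-t)g''$. Here $g'$ contains only monomials $u_I$ with $|I|=D$, and $\deg g''<D$. Equation (21) then gives $\mathcal L_\delta[g^2]=\mathcal L_\delta[g'^2]$.

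The inclusion matrix of $D$-subsets against $m$-subsets of an $s$-element set has rank $\binom sD$ whenever $D\le m\le s-D$ [26], and this condition holds here. That is, the monomials of degree exactly $D$ are linearly independent on the set $|u|=m$. The quadratic form $g'\mapsto\mathcal L_0[g'^2]$ is therefore positive definite. The form $g'\mapsto\mathcal L_\delta[g'^2]$ depends continuously on $\delta$, so it is positive definite for small $\delta$ as well.

For such $\delta$, the functional $\mathcal L_\delta$ is non-negative on all squares of polynomials of degree at most $D$ and negative on $f$, as required.
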